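# Explicit bounds for the Sobolev–curl constant, and ground states of critical curl–curl equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mederski and Szulkin proved that the sharp Sobolev–curl constant in $\mathbb R^3$ satisfies $S_{\rm curl}>S$, where $S$ is the Sobolev constant. We prove $2.385\,S<S_{\rm curl}<3.614\,S$. It follows that the intrinsic constant of every Lipschitz domain $\Omega\ne\mathbb R^3$ is less than $0.955\,S_{\rm curl}$, and that the critical equation has a ground state in the half-space. We also prove a decay estimate for ground states. Finally, the Brezis–Nirenberg problem for curl curl has a ground state for every $\lambda<0$ in every rectangular box, and for a set of $\lambda$ of density one in every bounded $C^{1,1}$ domain.

## 1. Introduction and results

For a Lipschitz domain $D\subset\mathbb R^3$, let $X(D)$ be the closure of $C_c^\infty(D,\mathbb R^3)$ in the norm $\|u\|_6+\|\operatorname{curl}u\|_2$. Its elements are extended by zero. Put
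$$
\mathcal W(D)=\{w\in X(D):\operatorname{curl}w=0\},\qquad [u]_D=\min_{w\in\mathcal W(D)}\|u+w\|_6,
$$
$$
\overline S(D)=\inf_{u\in X(D)\setminus \mathcal W(D)}\frac{\|\operatorname{curl}u\|_2^2}{[u]_D^2},\qquad S_{\rm curl}=\overline S(\mathbb R^3).
$$
We omit $D$ when $D=\mathbb R^3$. Let $S=3(\pi/2)^{4/3}$ be the sharp scalar Sobolev constant. We consider weak solutions of
$$
\operatorname{curl}\operatorname{curl}u+\lambda u=|u|^4u,\qquad u\in X(D).\tag{1.1}
$$
A *ground state* is a nontrivial solution that has the least energy
$$
J_\lambda(u)=\int_D\Big(\tfrac12|\operatorname{curl}u|^2+\tfrac\lambda2|u|^2-\tfrac16|u|^6\Big)
$$
among all nontrivial solutions.

### Known results

Mederski and Szulkin [MS] proved the following.

* $S_{\rm curl}>S$, and $S_{\rm curl}$ is attained by the ground states of (1.1) with $D=\mathbb R^3$, $\lambda=0$. The proof of strictness gives no estimate of the gap.
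* $\overline S(\Omega)\le S_{\rm curl}$ for every Lipschitz domain. They asked whether equality holds (see their Problem P5).
* Let $\Omega$ be bounded and either convex or $C^{1,1}$, with positive Maxwell eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Then (1.1) has a ground state if $\lambda\le0$ and, for some $l$,
$$
0<\lambda+\lambda_l<\overline S(\Omega)|\Omega|^{-2/3}.\tag{1.2}
$$

Cylindrically symmetric solutions had been obtained earlier in [M1]. The bound $S_{\rm curl}>S$ is still the one used in the recent papers [LWWY] and [M2, Corollary 2.3], and I know of no better one.

Liu, Wang, Wang and Yang [LWWY] showed that $\overline S(\Omega)$ is arbitrarily small on thin boxes. This disproves the bound $\overline S(\Omega)\ge S$ stated in [MS], which we do not use. They leave open the decay of ground states (Problem P2 of [MS]). The sharp inequality of Wang and Zhang [WZ] concerns a different quotient, with helicity in the denominator.

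### New results

**Theorem 1.**
$$
\frac{35}{9}\Big(\frac3{13}\Big)^{1/3}S\ \le\ S_{\rm curl}\ \le\ \frac{17}{9}\,7^{1/3}\,S .
$$
The two factors are $2.3853\ldots$ and $3.6133\ldots$

The lower bound is the main point. It exceeds $2^{-2/3}$ times the upper bound, and this answers the question about $\overline S(\Omega)$ for all domains.

**Theorem 2.** Let $H$ be a half-space. For every Lipschitz domain $\Omega\neq\mathbb R^3$,
$$
\overline S(\Omega)\le\overline S(H)\le\frac{17}{9}\Big(\frac74\Big)^{1/3}S<0.955\,S_{\rm curl}.
$$
Moreover $\overline S(H)\ge2^{-2/3}S_{\rm curl}>1.5\,S$, and $\overline S(H)$ is attained by a ground state of (1.1) with $D=H$, $\lambda=0$.

**Theorem 3.** Every ground state $U$ of (1.1) with $D=\mathbb R^3$, $\lambda=0$ satisfies
$$
\int_{|x|>R}|\operatorname{curl}U|^2=O(R^{-3}),\qquad \int|x|^\beta|U|^6<\infty\quad(0\le\beta<3).
$$

For the Aubin–Talenti functions the corresponding energy tail is of order $R^{-1}$.

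**Theorem 4.**

(a) If $\Omega$ is a rectangular box, then (1.1) has a ground state for **every** $\lambda<0$, including $\lambda=-\lambda_l$.

(b) If $\Omega$ is a bounded $C^{1,1}$ domain whose boundary contains a nonempty open piece of a plane, then (1.1) has a ground state for every $\lambda<0$ with $-\lambda\notin\{\lambda_l\}$.

(c) Let $\Omega$ be any bounded $C^{1,1}$ domain, and let $E$ be the set of $\mu>0$ for which (1.1) with $\lambda=-\mu$ has no ground state. Then $|E\cap(0,\Lambda)|=o(\Lambda)$ as $\Lambda\to\infty$, where $|\cdot|$ is outer Lebesgue measure.

For comparison, take the cube $(0,\pi)^3$. Its eigenvalues are sums of three squares, with $\lambda_1=2$, and Theorem 2 gives $\overline S(\Omega)|\Omega|^{-2/3}<1.3$. So (1.2) misses $-\lambda\in(0,0.7]$ and $-\lambda\in[8n+6,8n+6.7]$ for all integers $n\ge0$.

We do not determine the exact value of $S_{\rm curl}$, nor whether $E$ is always empty.

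## 2. Quoted facts

**(F1)** [MS, §2.1 and Theorem 3.1]. We have $X=\{u\in L^6:\operatorname{curl}u\in L^2\}=\mathcal V\oplus\mathcal W$. Here $\mathcal V$ consists of the divergence-free fields in $\mathcal D^{1,2}$, and $\mathcal W$ is the $L^6$-closure of $\nabla C_c^\infty$. The minimizer $w(u)$ in the definition of $[u]$ is unique, and $w(u)=0$ if and only if $\operatorname{div}(|u|^4u)=0$. If $v_n\rightharpoonup v$ in $\mathcal V$, then along a subsequence $w(v_n)\to w(v)$ weakly and a.e.

**(F2)** [MS, §2.2, (6.2), Lemmas 6.2 and 6.3]. Let $\Omega$ be bounded and either convex or $C^{1,1}$. There is an $L^2$-orthogonal splitting $X(\Omega)=\mathcal V(\Omega)\oplus\mathcal W(\Omega)$. With the norm $\|\operatorname{curl}\cdot\|_2$, the space $\mathcal V(\Omega)$ embeds in $H^1(\Omega)$ and has a basis of $L^2$-orthonormal eigenfields $e_l$ with eigenvalues $\lambda_l$.

For $\lambda=-\mu\le0$, put $Z=\operatorname{span}\{e_l:\lambda_l\le\mu\}\oplus\mathcal W(\Omega)$ and
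$$
\mathcal N_\lambda=\{u\in X(\Omega)\setminus Z:\ J_\lambda'(u)|_{\mathbb Ru\oplus Z}=0\},\qquad c_\lambda=\inf_{\mathcal N_\lambda}J_\lambda .
$$
Then $c_\lambda>0$. The set $\mathcal N_\lambda$ meets $(0,\infty)v+Z$ for every nonzero $v$ in the closed span of $\{e_l:\lambda_l>\mu\}$. There is a bounded sequence $u_n\in\mathcal N_\lambda$, convergent in $L^2$, with $J_\lambda(u_n)\to c_\lambda$ and $J'_\lambda(u_n)\to0$.

**(F3)** A bounded sequence in $\mathcal D^{1,2}$ that does not tend to $0$ in $L^6$ has, after translations and norm-preserving dilations, a subsequence with nonzero weak limit [So]. If $v_n\rightharpoonup0$ in $\mathcal D^{1,2}$, every vague limit of $|v_n|^6dx$ is purely atomic [L].

## 3. Proof of Theorem 1

The gauge that minimizes the $L^6$ norm is $\operatorname{div}(|u|^4u)=0$. We use instead the gauge $\operatorname{div}(|u|^{9/4}u)=0$, in which the full gradient is square integrable. We then apply mass transport with a matrix weight adapted to the direction of $u$.

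### 3.1 The gauge

The first lemma uses the Cordes condition, which was applied to $p$-harmonic functions in [MW].

**Lemma 3.1.** For every $v\in\mathcal V$ there is $u\in\mathcal D^{1,2}$ with $u-v\in\mathcal W$ and
$$
|u|^2\operatorname{div}u+\tfrac94\,(u\otimes u):\nabla u=0\quad\text{a.e.}\tag{3.1}
$$

*Proof.* For $f\in L^2$ put $u_f=v+\nabla\Delta^{-1}f\in\mathcal D^{1,2}$. Then $\operatorname{div}u_f=f$ and $\|\nabla u_f\|_2^2=\|\nabla v\|_2^2+\|f\|_2^2$.

Fix $\delta>0$. For $\xi\in\mathbb R^3$ define, using the Frobenius norm,
$$
\Theta(\xi)=I+\frac94\frac{\xi\otimes\xi}{|\xi|^2+\delta},\qquad P(\xi)=I-\frac{\operatorname{tr}\Theta}{|\Theta|^2}\,\Theta .
$$
The eigenvalues of $\Theta$ are $1,1,1+t$ with $0\le t\le 9/4$. Hence
$$
|P|^2=\frac{2t^2}{3+2t+t^2}\le\frac{54}{67}.
$$
So the map $Tf=P(u_f):\nabla u_f$ preserves the ball $\{\|f\|_2^2\le\frac{54}{13}\|\nabla v\|_2^2\}$.

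If $f_n\rightharpoonup f$, then $u_{f_n}\to u_f$ in $L^2_{\rm loc}$. As $P$ is bounded and continuous, $Tf_n\rightharpoonup Tf$. The ball is weakly compact and metrizable, so the Schauder–Tychonoff theorem gives a fixed point. For the corresponding field $u^\delta$, the equation $Tf=f$ says $\Theta(u^\delta):\nabla u^\delta=0$, that is,
$$
(|u^\delta|^2+\delta)\operatorname{div}u^\delta+\tfrac94(u^\delta\otimes u^\delta):\nabla u^\delta=0 .
$$
The bound on $\|\nabla u^\delta\|_2$ is independent of $\delta$. Along a sequence $\delta\to0$, the fields converge weakly in $\mathcal D^{1,2}$ and strongly in $L^4_{\rm loc}$. The limit has the required properties. ∎

### 3.2 A matrix Sobolev inequality

The next lemma combines the transport proof of Sobolev's inequality in [CNV] with Serre's use of positive tensors [Se].

**Lemma 3.2.** Let $0\le\rho\in L^6$, $0\le h\in L^2$ and $\gamma>0$. Let $A\in W^{1,1}_{\rm loc}$ be a field of symmetric positive semidefinite matrices with
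$$
|A|\le C\rho^4,\qquad\det A=\gamma\rho^{12},\qquad|\operatorname{div}A|\le4\rho^3h .
$$
Then $\|h\|_2^2\ge\gamma^{2/3}S\,\|\rho\|_6^2$.

*Proof.* By homogeneity assume $\|\rho\|_6=1$. Let $g=c_L(1+|y|^2)^{-1/2}\mathbf 1_{|y|<L}$ with $\|g\|_6=1$.

By the Brenier–McCann theorem (see [CNV]), there is a convex $\varphi$ whose gradient pushes $\rho^6dx$ to $g^6dy$. Since the target is bounded, $\varphi$ may be taken Lipschitz on $\mathbb R^3$. The absolutely continuous part $D^2\varphi$ of its Hessian satisfies $\rho^6=g(\nabla\varphi)^6\det D^2\varphi$ a.e. on $\{\rho>0\}$. By the arithmetic–geometric mean inequality,
$$
3\gamma^{1/3}\int g^4=3\int(\det A\,\det D^2\varphi)^{1/3}\le\int A:D^2\varphi .
$$

Let $\varphi_\varepsilon$ be a mollification of $\varphi$, and let $\chi_R$ be a standard cutoff at radius $R$. Then
$$
\int\chi_RA:D^2\varphi_\varepsilon=-\int\chi_R\operatorname{div}A\cdot\nabla\varphi_\varepsilon-\int A\nabla\chi_R\cdot\nabla\varphi_\varepsilon .
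$$
The last term is bounded by $C\|\nabla\chi_R\|_3\|\rho\|^4_{L^6(|x|>R)}$, which tends to $0$ uniformly in $\varepsilon$. Also $0\le D^2\varphi_\varepsilon\to D^2\varphi$ a.e. Fatou's lemma and dominated convergence therefore give
$$
3\gamma^{1/3}\int g^4\le4\int\rho^3h|\nabla\varphi|\le4\|h\|_2\Big(\int|y|^2g^6\Big)^{1/2}.
$$
As $L\to\infty$ we have $c_L^6\to4/\pi^2$, $\int g^4\to4(\pi/2)^{2/3}$ and $\int|y|^2g^6\to3$. The claim follows. ∎

### 3.3 The lower bound

Let $v\in\mathcal V$, take $u$ from Lemma 3.1, and put
$$
\rho=|u|,\qquad A=|u|^4I+\tfrac{10}3|u|^2u\otimes u,\qquad G_{ij}=\partial_ju_i,\qquad N=\operatorname{tr}(G^2)-(\operatorname{tr}G)^2 .
$$
Then $A\in W^{1,1}_{\rm loc}$ and $\det A=\frac{13}3\rho^{12}$. Integration by parts gives $\int N=0$.

At a point where $u\ne0$, choose orthonormal coordinates in which $u=(0,0,\rho)$. Write
$$
p=(G_{31},G_{32}),\quad q=(G_{13},G_{23}),\quad a=G_{33},\quad\omega=G_{12}-G_{21}.
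$$
Then $\nabla\rho=(p,a)$ and $(u\cdot\nabla)u=\rho\,(q,a)$. By (3.1), $\operatorname{tr}G=-\frac94a$, so $G_{11}+G_{22}=-\frac{13}4a$. Consequently
$$
\begin{aligned}
\operatorname{div}A&=4\rho^3\nabla\rho+\tfrac{10}3\big[2\rho(u\cdot\nabla\rho)u+\rho^2(u\cdot\nabla)u+\rho^2u\operatorname{div}u\big]\\
&=4\rho^3\big(p+\tfrac56q,\ \tfrac{13}8a\big).
\end{aligned}
$$
Thus $|\operatorname{div}A|=4\rho^3h$, where $h^2=|p+\frac56q|^2+(\frac{13}8a)^2$. On $\{u=0\}$ we have $G=0$ a.e., and we set $h=0$ there.

Next, $|\operatorname{curl}u|^2=|p-q|^2+\omega^2$. Since $G_{11}^2+G_{22}^2\ge\frac12(\frac{13}4a)^2$ and $2G_{12}G_{21}\ge-\frac12\omega^2$,
$$
N\ge2p\cdot q-\tfrac12\omega^2+\big(\tfrac{169}{32}+1-\tfrac{81}{16}\big)a^2=2p\cdot q-\tfrac12\omega^2+\tfrac{39}{32}a^2 .
$$
It follows that
$$
\begin{aligned}
|\operatorname{curl}u|^2+\tfrac{35}{18}N&\ge|p|^2+|q|^2+\tfrac{17}9\,p\cdot q+\tfrac{455}{192}a^2\\
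&=\tfrac{35}{39}h^2+\tfrac3{13}\big|\tfrac23p+\tfrac{23}{18}q\big|^2 .
\end{aligned}
$$
Integrating and applying Lemma 3.2, we obtain
$$
\|\operatorname{curl}v\|_2^2\ge\frac{35}{39}\Big(\frac{13}3\Big)^{2/3}S\,\|u\|_6^2\ge\frac{35}9\Big(\frac3{13}\Big)^{1/3}S\,[v]^2 .
$$
By (F1), this is the lower bound.

### 3.4 The upper bound

We test with an azimuthal field, a standard ansatz for this equation (see [M1, M2]). Let $r^2=x_1^2+x_2^2$, $b=1+|x|^2$ and
$$
u_*=r\,b^{-5/2}(-x_2,x_1,0),\qquad f=|u_*|=r^2b^{-5/2}.
$$
Both $u_*$ and $|u_*|^4u_*$ are divergence free. Hence $[u_*]=\|f\|_6$ and $\|\operatorname{curl}u_*\|_2^2=\int(|\nabla f|^2+f^2/r^2)$.

The function $F=(x_1+ix_2)^2b^{-5/2}$ solves $-\Delta F=35b^{-2}F$. Therefore $\int(|\nabla f|^2+4f^2/r^2)=35\int r^4b^{-7}$. Using
$$
\int r^{2k}b^{-m}=\pi^{3/2}\,k!\,\frac{\Gamma(m-k-3/2)}{\Gamma(m)},
$$
we find
$$
\|\operatorname{curl}u_*\|_2^2=\frac{35\pi^2}{192}-\frac{3\pi^2}{32}=\frac{17\pi^2}{192},\qquad\|f\|_6^6=\frac{\pi^2}{7\cdot4^7}.
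$$
The quotient equals $\frac{17}97^{1/3}S$. This proves Theorem 1. ∎

## 4. Cones, and the proof of Theorem 2

For $0\le m\le3$ let $K_m=\{x:x_1,\dots,x_m>0\}$ and $\Sigma_m=\overline S(K_m)$. Thus $K_0=\mathbb R^3$, and we take $H=K_1$. Let $\sigma_i$ be the reflection in $\{x_i=0\}$. Call a field *$m$-odd* if $u(\sigma_ix)=-\sigma_iu(x)$ for all $i\le m$.

An element of $X$ that vanishes outside $K_m$ belongs to $X(K_m)$: cut it off, translate it into the cone, and mollify. Smooth $m$-odd fields have zero tangential components on the walls. By density, restriction is therefore a bijection from the $m$-odd elements of $X$ onto $X(K_m)$, with odd extension as its inverse. If $u$ is $m$-odd, so is $w(u)$, by uniqueness. Hence
$$
2^{2m/3}\Sigma_m=\inf\Big\{\frac{\|\operatorname{curl}u\|_2^2}{[u]^2}:\ u\in X\setminus\mathcal W\text{ is $m$-odd}\Big\}.\tag{4.1}
$$
The field $u_*$ is $1$-odd. So (4.1) and Theorem 1 give
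$$
2^{-2/3}S_{\rm curl}\le\Sigma_1\le\tfrac{17}9\big(\tfrac74\big)^{1/3}S=(2.2762\ldots)\,S<0.955\,\Sigma_0 .\tag{4.2}
$$

An *extremal of order $k$* is a $k$-odd solution $U\in X$ of $\operatorname{curl}\operatorname{curl}U=|U|^4U$ with
$$
\int_{K_k}|\operatorname{curl}U|^2=\int_{K_k}|U|^6=\Sigma_k^{3/2}.
$$
Such a field attains $\Sigma_k$. It is a ground state in $K_k$, because every nontrivial solution $u$ there has $[u]_{K_k}=\|u\|_6$, and hence energy at least $\frac13\Sigma_k^{3/2}$.

**Lemma 4.1.** If $\Sigma_m=\min_{k\le m}\Sigma_k$, there is an extremal of some order $k\le m$ with $\Sigma_k=\Sigma_m$.

*Proof.* Put $s=2^{2m/3}\Sigma_m$. Take $m$-odd fields $u_n=v_n+w(v_n)$, with $v_n\in\mathcal V$, such that $\|u_n\|_6=1$ and $\|\nabla v_n\|_2^2\to s$.

The fields $j_n=|u_n|^4u_n$ and $z_n=(-\Delta)^{-1}j_n$ are $m$-odd and divergence free. They satisfy
$$
\|\nabla z_n\|_2^2=\int j_n\cdot z_n\le[z_n]\le s^{-1/2}\|\nabla z_n\|_2,\qquad\int\nabla z_n:\nabla v_n=1 .
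$$
Expanding the square gives $\|\nabla(v_n-sz_n)\|_2\to0$. That is, $-\Delta v_n-sj_n\to0$ in the dual of $\mathcal D^{1,2}$.

Since $\|v_n\|_6\ge1$, (F3) shows that after dilations $v_n(\cdot+y_n)\rightharpoonup v\ne0$. Along a subsequence, each of the first $m$ coordinates of $y_n$ either converges or tends to $\pm\infty$. Replace the convergent ones by $0$, which only translates $v$, and relabel them as the first $k$.

By (F1), $u_n(\cdot+y_n)\to u=v+w(v)$ a.e. So $u$ is $k$-odd and $\operatorname{curl}\operatorname{curl}u=s|u|^4u$.

For fixed $R$ and large $n$, the $2^{m-k}$ images of $B_R(y_n)$ under the group generated by $\sigma_{k+1},\dots,\sigma_m$ are disjoint. Fatou's lemma gives $\|u\|_6^6\le2^{k-m}$. Hence
$$
\Sigma_k\le2^{-2k/3}\frac{\|\operatorname{curl}u\|_2^2}{\|u\|_6^2}=2^{-2k/3}s\|u\|_6^4\le\Sigma_m\le\Sigma_k .
$$
Equality holds throughout, and $U=s^{1/4}u$ is an extremal. ∎

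*Proof of Theorem 2.* By (4.2), Lemma 4.1 applies with $m=1$, and it must give $k=1$. It remains to prove $\overline S(\Omega)\le\Sigma_1$.

By Rademacher's theorem, $\partial\Omega$ has a tangent plane at some point. After a rigid motion, the domains $\Omega_\varepsilon=\Omega/\varepsilon$ have the following property as $\varepsilon\to0$:

> (∗) Each compact subset of $H$ eventually lies in $\Omega_\varepsilon$, and each compact subset of $\mathbb R^3\setminus\overline H$ eventually misses $\Omega_\varepsilon$.

Let $u\in C_c^\infty(H,\mathbb R^3)$, and let $w_\varepsilon\in\mathcal W(\Omega_\varepsilon)$ attain $[u]_{\Omega_\varepsilon}$. The $w_\varepsilon$ are bounded in $L^6$. Every weak limit is curl free and vanishes outside $H$, so it lies in $\mathcal W(H)$. Thus $\liminf[u]_{\Omega_\varepsilon}\ge[u]_H$.

Since $\overline S(\Omega_\varepsilon)=\overline S(\Omega)$, we get $\|\operatorname{curl}u\|_2^2\ge\overline S(\Omega)[u]_H^2$. Density completes the proof. ∎

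## 5. Decay

By [MS, Theorem 1.2], the ground states in $\mathbb R^3$ are the extremals of order $0$. So Theorem 3 is contained in the following result.

**Proposition 5.1.** Let $U$ be an extremal of order $k$. Put $B=\operatorname{curl}U$, $j=|U|^4U$ and $V=(-\Delta)^{-1}j$, so that $V$ is the $\mathcal V$-component of $U$. Then
$$
e(R):=\int_{|x|>R}|\nabla V|^2=O(R^{-3}),\qquad\int|x|^\beta|U|^6<\infty\quad(0\le\beta<3).
$$
Moreover $\int|x|^\gamma|j|<\infty$ for $0\le\gamma<2$, $\int j=0$, and $B\in L^{6/5}$.

*Proof.* Write $r=|x|$ and $T_\beta(R)=\int\min(r/R,1)^\beta|U|^6$.

**Step 1: a Pohozaev inequality.** Let $\zeta(r)$ be smooth, and constant near $0$ and near $\infty$. Let $\Phi_t$ be the flow of $Y=\zeta(r)x$. Define
$$
U_t\circ\Phi_t=(D\Phi_t)^{-T}U,\qquad B_t\circ\Phi_t=\frac{D\Phi_t\,B}{\det D\Phi_t},\qquad j_t\circ\Phi_t=\frac{D\Phi_t\,j}{\det D\Phi_t}.
$$
Then $U_t$ is $k$-odd, $\operatorname{curl}U_t=B_t$ and $\operatorname{div}j_t=0$. By (4.1),
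$$
\int U\cdot j=\int U_t\cdot j_t\le(2^{2k/3}\Sigma_k)^{-1/2}\|B_t\|_2\|j_t\|_{6/5},
$$
with equality at $t=0$.

After the change of variables $x\mapsto\Phi_t(x)$, the right side is differentiable in $t$ without any regularity of $U$. Its derivative vanishes at $t=0$. Since $\int|B|^2=\int|j|^{6/5}$, this gives
$$
\int\Big(B\otimes B-\tfrac12|B|^2I+|U|^4U\otimes U-\tfrac16|U|^6I\Big):DY=0 .
$$
Here $DY=\zeta I+r\zeta'\,x\otimes x/r^2$. By dominated convergence, the identity extends to $\zeta=\min(r/R,1)^\beta$, for which $0\le r\zeta'\le\beta\zeta$. Dropping the squares of the radial components, we obtain
$$
(3-\beta)\int\zeta|U|^6\le3(1+\beta)\int\zeta|B|^2 .
$$
Since $|B|^2\le2|\nabla V|^2$, it follows that
$$
T_\beta(R)\le C_\beta R^{-\beta}\int_0^Rs^{\beta-1}e(s)\,ds\qquad(0<\beta<3).\tag{5.1}
$$

**Step 2: a linear estimate.** Let $F$ be a smooth matrix field, compactly supported in $\{r>R\}$, with $\|F\|_2=1$. Put $z=\Delta^{-1}\operatorname{div}F$. Then $\int\nabla V:F=\int j\cdot z$ and $\|z\|_6\le C$.

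The field $z$ is harmonic in $\{r<R\}$. So $|z(0)|\le CR^{-1/2}$, and $|z(x)-z(0)|\le CR^{-3/2}r$ for $r<R/2$.

Fix $\eta\in C_c^\infty(\{r<1\})$ with $\eta=1$ for $r\le\frac12$. Because $\operatorname{div}j=0$, we may subtract $\nabla\big(\eta(x/R)\,z(0)\cdot x\big)$ from $z$. This gradient has $L^6$ norm at most $C$ and equals $z(0)$ for $r<R/2$. Taking the supremum over $F$ yields
$$
e(R)^{1/2}\le CR^{-3/2}\int_{r<R/2}r|j|+C\|j\|_{L^{6/5}(r>R/2)} .\tag{5.2}
$$
By Hölder's inequality, (5.2) implies $e(R)\le CT_{3/2}(R)^{5/3}$.

**Step 3: iteration.** Let $g(R)=R^{-3/2}\int_0^Rs^{1/2}e(s)\,ds$. Then $g(R)\to0$ as $R\to\infty$, and Steps 1 and 2 give $e\le Cg^{5/3}$. So for large $R$,
$$
Rg'=-\tfrac32g+e\le-\tfrac75g .
$$
Hence $g=O(R^{-7/5})$ and $e=O(R^{-7/3})$.

Now (5.1) with $\beta=2$ gives $\int r^2|U|^6<\infty$. Therefore $\int r|j|<\infty$ and $\|j\|_{L^{6/5}(r>R)}=O(R^{-5/3})$. By (5.2), $e=O(R^{-3})$. Using (5.1) again, $\int r^\beta|U|^6<\infty$ for all $0\le\beta<3$.

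Hölder's inequality now gives the moments of $j$. Applied on dyadic annuli, it also gives $B\in L^{6/5}$. Finally, an integrable divergence-free field has integral zero. ∎

## 6. Proof of Theorem 4

Let $\lambda=-\mu<0$. Put $S_*=\Sigma_1$ if $\Omega$ is $C^{1,1}$, and $S_*=\min_{k\le3}\Sigma_k$ if $\Omega$ is a box. Let $M=S_*^{3/2}$.

### 6.1 The compactness threshold

**Lemma 6.1.** If $v_n\rightharpoonup0$ in $\mathcal V(\Omega)$, then
$$
S_*\limsup[v_n]_\Omega^2\le\limsup\|\operatorname{curl}v_n\|_2^2.
$$

*Proof.* We first prove a local statement. Given $x_0\in\overline\Omega$ and $\delta,R>0$, there is $r\in(0,R)$ with the following property. For every $z\in X(\Omega)$ supported in $B_r(x_0)$, there is $w\in\mathcal W(\Omega)$ supported in $B_R(x_0)$ such that
$$
\|z+w\|_6\le(1+\delta)S_*^{-1/2}\|\operatorname{curl}z\|_2+\delta\|z\|_6 .\tag{6.1}
$$
We may take $R$ small. Suppose first that, after a rigid motion, $x_0=0$ and $\Omega\cap B_R=K_k\cap B_R$. Note that $\Sigma_k\ge S_*$.

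Choose $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$, $|\nabla\chi|\le\delta/(4|x|)$, and $\chi=1$ on some ball $B_r$. Let $\nabla\phi\in\mathcal W(K_k)$ attain $[z]_{K_k}$, where $\phi$ is continuous and $\phi(0)=0$. Then $\phi=0$ outside $K_k$. Hardy's inequality gives
$$
\big\|\phi/|x|\big\|_6\le2\|\nabla\phi\|_6\le4\|z\|_6 .
$$
For $w=\nabla(\chi\phi)$ we have $z+w=\chi(z+\nabla\phi)+\phi\nabla\chi$, and (6.1) follows.

At a curved boundary point, flatten $\partial\Omega$ by a $C^{1,1}$ diffeomorphism whose derivative at $x_0$ is a rotation, and pull the fields back as $1$-forms. This preserves the boundary condition and curl-free fields. It changes the norms in (6.1) by factors tending to $1$ as $R\to0$. So (6.1) holds there too.

Now apply (F3) to $H^1$ extensions of $v_n$. We may assume $|v_n|^6dx\rightharpoonup\sum_i\rho_i\delta_{x_i}$ on $\overline\Omega$. Choose $L$ with $\sum_{i>L}\rho_i<\delta^6$, and disjoint balls $B_R(x_i)$ for $i\le L$.

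Take cutoffs $0\le\chi_i\le1$ with $\chi_i(x_i)=1$, supported in the balls given by the local statement. Then $\limsup\|v_n-\sum\chi_iv_n\|_6\le\delta$. Since $v_n\to0$ in $L^2$,
$$
\sum_i\|\operatorname{curl}(\chi_iv_n)\|_2^2\le\|\operatorname{curl}v_n\|_2^2+o(1).
$$
Apply (6.1) to each $\chi_iv_n$. The corrected fields have disjoint supports, and $\|\cdot\|_{\ell^6}\le\|\cdot\|_{\ell^2}$. Hence
$$
[v_n]_\Omega\le(1+\delta)S_*^{-1/2}\|\operatorname{curl}v_n\|_2+\delta\|v_n\|_6+\delta+o(1).
$$
Let $n\to\infty$ and then $\delta\to0$. ∎

**Lemma 6.2.** If $c_\lambda<M/3$, then (1.1) has a ground state.

*Proof.* Every nontrivial solution has energy $\frac13\|u\|_6^6>0$, while $J_\lambda\le0$ on $Z$. So every nontrivial solution lies in $\mathcal N_\lambda$.

Let $u_n$ be the sequence in (F2), and let $u_0$ be its $L^2$ limit. Then $u_0$ is a solution, and $\|u_n\|_6^6=3J_\lambda(u_n)\to3c_\lambda$. If $u_0\ne0$, Fatou's lemma gives $J_\lambda(u_0)\le c_\lambda$, so $u_0$ is a ground state.

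Suppose $u_0=0$. Then $\|\operatorname{curl}u_n\|_2^2\to3c_\lambda$. Let $w_n$ attain $[u_n]_\Omega$. Since $u_n\in\mathcal N_\lambda$,
$$
\int|u_n|^4u_n\cdot w_n=\lambda\int u_n\cdot w_n\to0 .
$$
Therefore $\|u_n\|_6^6\le\|u_n\|_6^5[u_n]_\Omega+o(1)$. Lemma 6.1, applied to the $\mathcal V(\Omega)$-components of $u_n$, gives $S_*(3c_\lambda)^{1/3}\le3c_\lambda$. This contradicts $0<3c_\lambda<M$. ∎

### 6.2 A dual test

We estimate $c_\lambda$ by testing with currents instead of fields. For dual methods in Maxwell problems, see [Ma].

**Lemma 6.3.** Let $f\in L^{6/5}(\Omega)$ annihilate $\mathcal W(\Omega)$, and put $a_l=\int f\cdot e_l$. Suppose that $a_l=0$ whenever $\lambda_l=\mu$. Put
$$
\mathsf N=\int_\Omega|f|^{6/5},\qquad\mathsf G=\sum_{\lambda_l\ne\mu}\frac{a_l^2}{\lambda_l-\mu}.
$$
If $\mathsf G>0$ and $\mathsf N^{5/2}<M\mathsf G^{3/2}$, then (1.1) has a ground state.

*Proof.* The field $f$ is a bounded functional on $\mathcal V(\Omega)$, so $\sum a_l^2/\lambda_l<\infty$. Let $v=\sum_{\lambda_l>\mu}a_l(\lambda_l-\mu)^{-1}e_l$, which is nonzero because $\mathsf G>0$. By (F2), there is $t>0$ and
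$$
u=tv+\sum_{\lambda_l\le\mu}b_le_l+w\in\mathcal N_\lambda,\qquad w\in\mathcal W(\Omega).
$$
Young's inequality gives $\frac16|u|^6\ge t\,u\cdot f-\frac56|tf|^{6/5}$. For $\lambda_l<\mu$ we have
$$
\tfrac12(\lambda_l-\mu)b_l^2-ta_lb_l\le-\frac{t^2a_l^2}{2(\lambda_l-\mu)}.
$$
For $\lambda_l>\mu$ the same holds with equality, with $b_l=ta_l/(\lambda_l-\mu)$. The term $-\frac\mu2\|w\|_2^2$ is nonpositive. Summing,
$$
c_\lambda\le J_\lambda(u)\le\tfrac56t^{6/5}\mathsf N-\tfrac12t^2\mathsf G\le\tfrac13\mathsf N^{5/2}\mathsf G^{-3/2}<M/3 .
$$
Apply Lemma 6.2. ∎

By Lemma 4.1, there is an extremal $U$ of an order $k$ with $\Sigma_k=S_*$. In the $C^{1,1}$ case $k=1$. Put $K=K_k$ and
$$
U_\varepsilon(x)=\varepsilon^{-1/2}U\big((x-x_0)/\varepsilon\big),
$$
where $x_0$ is chosen below. Let $V_\varepsilon,B_\varepsilon,j_\varepsilon$ be the associated fields of Proposition 5.1. From now on $a_l=\int_\Omega j_\varepsilon\cdot e_l$. The equation for $U$ gives
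$$
\int_\Omega j_\varepsilon\cdot z=\int_\Omega B_\varepsilon\cdot\operatorname{curl}z\qquad(z\in X(\Omega)).
$$
In particular, $j_\varepsilon|_\Omega$ annihilates $\mathcal W(\Omega)$, and
$$
\sum_l\frac{a_l^2}{\lambda_l}=\sup_{z\in X(\Omega)}\int_\Omega\big(|B_\varepsilon|^2-|B_\varepsilon-\operatorname{curl}z|^2\big).\tag{6.2}
$$

### 6.3 Parts (a) and (b)

Suppose that $\Omega$ coincides with $x_0+K$ in $\{|x-x_0|<d\}$, and that $\varepsilon/d\to0$.

In (6.2) take $z=\mathbf 1_\Omega\,\eta((x-x_0)/d)V_\varepsilon$, with $\eta$ as in Section 5. This field lies in $X(\Omega)$ because $V$ is $k$-odd. Proposition 5.1 and the exterior Hardy inequality $\int_{|x|>R}|V|^2/|x|^2\le4e(R)$ give
$$
\sum_la_l^2/\lambda_l\ge M-C(\varepsilon/d)^3 .
$$

Next fix $\psi\in C_c^\infty(K,\mathbb R^3)$ with $\int j\cdot\psi=1$, and rescale it like $U$. With $y=\sum_l a_le_l/\lambda_l$,
$$
1=\int_\Omega j_\varepsilon\cdot\psi_\varepsilon=\int_\Omega y\cdot\operatorname{curl}\operatorname{curl}\psi_\varepsilon\le C\varepsilon^{-1}\|y\|_2 .
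$$
So $\sum a_l^2/\lambda_l^2\ge c\varepsilon^2$ for some $c>0$. For $\lambda_l>\mu$ we have $(\lambda_l-\mu)^{-1}\ge\lambda_l^{-1}+\mu\lambda_l^{-2}$. Hence
$$
\sum_{\lambda_l>\mu}\frac{a_l^2}{\lambda_l-\mu}\ge M+c\mu\varepsilon^2-C(\varepsilon/d)^3-C_\mu\sum_{\lambda_l\le\mu}a_l^2 .\tag{6.3}
$$

**Proof of (b).** Take $x_0$ in the flat part of the boundary, rotate the coordinates, and fix $d$.

The field $\operatorname{curl}e_l$ has zero divergence, zero normal trace and square-integrable curl. So it belongs to $H^1(\Omega)\subset L^6$, by [ABDG]. Since $B\in L^{6/5}$, the concentrating family $B_\varepsilon/\varepsilon$ tends weakly to $0$ in $L^{6/5}$. Thus
$$
a_l=\int_\Omega B_\varepsilon\cdot\operatorname{curl}e_l=o(\varepsilon)\quad\text{for each }l.
$$
Take $f=j_\varepsilon|_\Omega$. As $\mu$ is not an eigenvalue, (6.3) gives $\mathsf G\ge M+c\mu\varepsilon^2-o(\varepsilon^2)$. Proposition 5.1 with $\beta=5/2$ gives $\mathsf N\le M+O(\varepsilon^{5/2})$. Lemma 6.3 applies for small $\varepsilon$. ∎

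**Proof of (a).** Let $\Omega=\prod_i(0,L_i)$. To handle eigenvalues, we move the centre towards a vertex. Take $d=\varepsilon^{1/4}$, and let $x_0$ have its first $k$ coordinates equal to $0$ and the others equal to $d$. Then $\Omega\subset K=x_0+K$, and (6.3) holds with $(\varepsilon/d)^3=\varepsilon^{9/4}$.

The eigenfields of a box are finite sums of fields
$$
(\alpha_1c_1s_2s_3,\ \alpha_2s_1c_2s_3,\ \alpha_3s_1s_2c_3),\qquad c_i=\cos\frac{\pi n_ix_i}{L_i},\quad s_i=\sin\frac{\pi n_ix_i}{L_i}.
$$
As fields on $\mathbb R^3$ they are bounded and $3$-odd, with $|e_l(x)|\le C|x|^2$ and $|\nabla e_l(x)|\le C|x|$. Therefore
$$
|e_l(x)-e_l(x_0)|\le C\big(d|x-x_0|+|x-x_0|^{3/2}\big)\quad\text{on }\mathbb R^3 .
$$
On $K\setminus\Omega$ we have $|x-x_0|\ge d$. There $|x|\le3|x-x_0|$, and so $|e_l(x)|\le C|x-x_0|^{3/2}$.

By Proposition 5.1, $\int j_\varepsilon=0$ and $\int|x-x_0|^\gamma|j_\varepsilon|=O(\varepsilon^{\gamma+1/2})$ for $\gamma=1,\frac32$. Using the symmetry, for each $l$,
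$$
a_l=2^{-k}\int_{\mathbb R^3}j_\varepsilon\cdot\big(e_l-e_l(x_0)\big)-\int_{K\setminus\Omega}j_\varepsilon\cdot e_l=O(d\varepsilon^{3/2}+\varepsilon^2)=O(\varepsilon^{7/4}).
$$

Take $f=j_\varepsilon|_\Omega-\sum_{\lambda_l\le\mu}a_le_l$. This field annihilates $Z$, and (6.3) gives $\mathsf G\ge M+c\mu\varepsilon^2-o(\varepsilon^2)$.

Hölder's inequality and $\int|x|^2|U|^6<\infty$ give $\int_\Omega|j_\varepsilon|^{1/5}=\int_\Omega|U_\varepsilon|=O(\varepsilon^{1/3})$. Since $(s+t)^{6/5}\le s^{6/5}+\frac65(s^{1/5}t+t^{6/5})$ for $s,t\ge0$,
$$
\mathsf N\le M+O(\varepsilon^{1/3+7/4})+O(\varepsilon^{21/10})=M+o(\varepsilon^2).
$$
Lemma 6.3 applies for small $\varepsilon$. ∎

### 6.4 Part (c)

Choose coordinates so that $x_0=0\in\partial\Omega$ and (∗) holds. Take $f=j_\varepsilon|_\Omega$. Then $\mathsf N\to M$ as $\varepsilon\to0$.

Let
$$
\nu_\varepsilon=\sum_l\frac{a_l^2}{\lambda_l}\,\delta_{\varepsilon^2\lambda_l},
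$$
and let $\nu$ be the image of $\frac12|\hat\jmath(\xi)|^2|\xi|^{-2}d\xi$ under $\xi\mapsto|\xi|^2$. Here $\hat\jmath$ is the unitary Fourier transform of $j$. The measure $\nu$ has mass $M$. Proposition 5.1 gives $|\hat\jmath(\xi)|\le C|\xi|$, so
$$
\nu([0,s])\le Cs^{3/2}.\tag{6.4}
$$

**The measures $\nu_\varepsilon$ converge weakly to $\nu$.** For $\tau>0$, rescaling gives
$$
\int\frac{t}{t+\tau}\,d\nu_\varepsilon(t)=\sup_{z\in C_c^\infty(\Omega_\varepsilon,\mathbb R^3)}\int\big(2B\cdot\operatorname{curl}z-|\operatorname{curl}z|^2-\tau|z|^2\big).
$$
This converges to the same supremum over $C_c^\infty(H,\mathbb R^3)$. The lower bound follows from (∗). For the upper bound, almost maximizers are bounded in $H(\operatorname{curl};\mathbb R^3)$. Their weak limits vanish outside $H$, so they lie in $H_0(\operatorname{curl};H)$, and the functional is weakly upper semicontinuous.

By odd reflection and Plancherel's theorem, the limit equals $\int\frac t{t+\tau}\,d\nu$. By (6.2), the total mass satisfies $\|\nu_\varepsilon\|\le\int_{\Omega_\varepsilon}|B|^2\to M$. Letting $\tau\to0$ then shows that $\|\nu_\varepsilon\|\to M$. So the masses and the Stieltjes transforms converge, which gives weak convergence.

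**The exceptional set.** Choose $t_0,c>0$ with $\int_{(t_0,\infty)}t^{-1}d\nu>2c$. The same inequality holds for $\nu_\varepsilon$ when $\varepsilon$ is small. Fix $0<s<t_0/2$. If $\tau\in[s,2s]$ and $\mu=\tau/\varepsilon^2$ is not an eigenvalue, then
$$
\mathsf G=\int\frac t{t-\tau}\,d\nu_\varepsilon\ge\|\nu_\varepsilon\|+\tau\Big(2c-\int_{[0,2s]}\frac{d\nu_\varepsilon(t)}{\tau-t}\Big).
$$
Boole's classical identity states that, for finitely many masses $m_i>0$,
$$
\Big|\Big\{\tau\in\mathbb R:\sum_i\frac{m_i}{\tau-t_i}>c\Big\}\Big|=\frac1c\sum_im_i .
$$
So $\mathsf G\ge\|\nu_\varepsilon\|+cs$ for all $\tau\in[s,2s]$ outside a set of measure at most $\nu_\varepsilon([0,2s])/c$. For small $\varepsilon$, Lemma 6.3 gives a ground state for all these $\tau$.

Put $\Lambda=s/\varepsilon^2$ and let $\varepsilon\to0$. By (6.4),
$$
\limsup_{\Lambda\to\infty}\frac{|E\cap[\Lambda,2\Lambda]|}{\Lambda}\le\frac{\nu([0,2s])}{cs}\le Cs^{1/2}.
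$$
Letting $s\to0$ and summing over dyadic intervals proves (c). ∎

## References

[ABDG] C. Amrouche, C. Bernardi, M. Dauge, V. Girault, *Vector potentials in three-dimensional non-smooth domains*, Math. Methods Appl. Sci. 21 (1998).

[CNV] D. Cordero-Erausquin, B. Nazaret, C. Villani, *A mass-transportation approach to sharp Sobolev and Gagliardo–Nirenberg inequalities*, Adv. Math. 182 (2004).

[L] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The limit case, I*, Rev. Mat. Iberoamericana 1 (1985).

[LWWY] Y. Liu, J. Wang, X. Wang, W. Yang, *Domain dependence of Sobolev–curl constants and structure of critical curl–curl solutions*, arXiv:2610.14529.

[Ma] R. Mandel, *Dual variational methods for static nonlinear Maxwell's equations*, arXiv:2109.00826.

[M1] J. Mederski, *The Brezis–Nirenberg problem for the curl–curl operator*, J. Funct. Anal. 274 (2018).

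[M2] J. Mederski, *Critical curl extremals and the hyperbolic plane*, arXiv:2610.41804.

[MS] J. Mederski, A. Szulkin, *A Sobolev-type inequality for the curl operator and ground states for the curl–curl equation with critical Sobolev exponent*, Arch. Ration. Mech. Anal. 241 (2021), 1815–1842; arXiv:2002.00613.

[MW] J. Manfredi, A. Weitsman, *On the Fatou theorem for p-harmonic functions*, Comm. Partial Differential Equations 13 (1988).

[Se] D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018).

[So] S. Solimini, *A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space*, Ann. Inst. H. Poincaré Anal. Non Linéaire 12 (1995).

[WZ] G. Wang, M. Zhang, *The sharp curl–Sobolev inequality*, arXiv:2607.23827.
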